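\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathfrak D}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathsf d}
\newcommand{\cc}{\mathbf c}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hall rays and continuity of dimension functions]{Hall Rays and Continuity of the Dimension Functions over Bounded Geodesics in Variable Negative Curvature}
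\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a point in a closed negatively curved manifold of any dimension. We prove that every small $r>0$ is the distance, and the asymptotic distance, from this point to some geodesic ray. Thus there is a Hall ray at every point. The rays at distance exactly $r$ have the same Hausdorff dimension as the rays at distance at least $r$, and for small $r$ this dimension is continuous and strictly decreasing. We also show that the asymptotic dimension function is continuous at all radii, for every negatively curved surface and for a generic negatively curved metric in every dimension. No pinching or conformality is assumed.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Outline}
For an irrational number $x$ let $k(x)$ be the upper limit of $q^{-2}|x-p/q|^{-1}$ over the rationals $p/q$ as $q\to\infty$. The finite values of $k$ form the Lagrange spectrum. Three theorems describe this spectrum and the sets of numbers that produce it.
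\begin{itemize}
\item[1.] The spectrum contains a half-line, the \emph{Hall ray} (Hall \cite{Hall}).
\item[2.] The function $t\mapsto\dim\{k\le t\}$ is continuous (Moreira \cite{Mor}).
\item[3.] On the Hall ray this function is strictly increasing and equals $\dim\{k=t\}$ (Moreira and Villamil \cite{MV}).
\end{itemize}
Here and below, $\dim$ is the Hausdorff dimension.

In the geometric theory of Hersonsky, Parkkonen and Paulin \cite{HP,PP}, the cusp of the modular surface is replaced by an obstacle in a negatively curved manifold, and numbers are replaced by geodesic rays. Weil \cite{Weil} introduced the corresponding \emph{dimension functions} and estimated them in constant curvature. He asked whether they are continuous on some interval, what the dimension of the level sets is, and how to bound the asymptotic dimension function from above \cite[Section 1.3.4]{Weil}. He also left open whether there is a Hall ray when the obstacle is a point \cite[remark after Theorem 1.5]{Weil}.

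We answer these questions for a point in an arbitrary closed negatively curved manifold, by proving analogues of 1--3. Earlier continuity theorems, such as \cite{Urb,Mor,CMM,CMR,LMV}, concern systems with one-dimensional unstable manifolds. In our setting the unstable manifolds have any dimension, the flow is not conformal on them, and the stable and unstable foliations are in general only H\"older.

\subsection{Bounded geodesic rays in negatively curved manifolds}
Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n+1\ge2$, with sectional curvature at most $-1$. Fix an obstacle $x_0\in M$ and a base point $o\ne x_0$. A vector $v$ in the unit sphere $SM_o$ defines a geodesic ray $\gamma_v$, with \emph{distance constant} and \emph{asymptotic distance constant}
\[
\dd(v)=\inf_{t\ge0}d(\gamma_v(t),x_0),\qquad \dd^+(v)=\liminf_{t\to\infty}d(\gamma_v(t),x_0).
\]
The ray is \emph{bounded} if $\dd(v)>0$. The finite values of $-\log\dd$ and $-\log\dd^+$ form the \emph{distance spectrum} and the \emph{asymptotic distance spectrum}.

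We identify $SM_o$ with the boundary at infinity of the universal cover and give it the visual metric. In constant curvature $-1$ this metric is bi-Lipschitz to the round one. In general $\dim SM_o$ is the topological entropy $h$ of the geodesic flow. With the convention $\dim\emptyset=0$, the dimension functions are
\[
\D(r)=\dim\{\dd\ge r\},\qquad \D^0(r)=\dim\{\dd=r\},\qquad \D^+(r)=\dim\{\dd^+\ge r\}.
\]
They are those of \cite{Weil}, written in the radius $r=e^{-t}$.

\subsubsection{Avoiding a small ball}
Our first theorem holds for every metric.

\begin{theorem}\label{ThmSmall}
There is $r_0>0$ with the following properties.
\begin{itemize}
\item[1.] The function $\D^+$ is positive, continuous and strictly decreasing on $[0,r_0]$, and $\D^+(0)=h$.
\item[2.] For every $0<r<r_0$,
\[
\dim\{v\in SM_o:\dd(v)=\dd^+(v)=r\}=\D^+(r).
\]
\end{itemize}
\end{theorem}

Since $\dd\le\dd^+$, the set in part 2 lies in each of the sets $\{\dd=r\}$, $\{\dd\ge r\}$ and $\{\dd^+=r\}$, and these lie in $\{\dd^+\ge r\}$. This gives the following.

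\begin{corollary}
Both distance spectra contain the Hall ray $(-\log r_0,\infty)$. For $0<r<r_0$,
\[
\D^0(r)=\D(r)=\D^+(r)=\dim\{\dd^+=r\},
\]
and this common value increases continuously and strictly to $h$ as $r$ decreases to $0$.
\end{corollary}

\begin{remark}
In constant curvature, the known upper bound for $\D$ \cite[Theorem 1.4]{Weil} therefore holds for $\D^+$, and the lower bound holds for $\D^0$. Geodesics avoiding small open sets were constructed by Schroeder \cite{Sch} and by Buyalo, Schroeder and Walz \cite{BSW}. Parkkonen and Paulin \cite{PP} prescribed the distance to a point when $n\geq2$, for distances that are not small and under an assumption on the injectivity radius.
\end{remark}

\subsubsection{Avoiding a ball of any radius}
The function $\D$ vanishes once the ball contains $o$, so for large radii the natural object is $\D^+$. It equals the topological entropy of the set of geodesics that miss the open ball $B(x_0,r)$; see Lemma \ref{LemEntropy}. Let $\mathcal G$ be the Baire space of $C^\infty$ metrics on $M$ with curvature less than $-1$. Up to scaling it contains all negatively curved metrics.

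\begin{theorem}\label{ThmAll}
The function $\D^+$ is continuous on $[0,\infty)$
\begin{itemize}
\item[1.] for every metric, if $M$ is a surface;
\item[2.] for every metric in a residual subset of $\mathcal G$, if $M$ has any dimension.
\end{itemize}
\end{theorem}

In these cases $\D^+$ takes every value in $[0,h]$. Moreover, the rays that realize the Hurwitz constant $\sup\dd^+$ form a set of dimension zero.

\begin{remark}
Part 1 is close to the results of \cite{CMR,LMV} on surfaces, and it comes at no extra cost. The main content is part 2 for $n\ge2$.
\end{remark}

\subsection{The method and some discussion}
A jump of $\D^+$ at $r$ can only be caused by geodesics that are almost tangent to the sphere of radius $r$. A passage within $e^{-j}$ of tangency constrains the geodesic for a time of order $j$. We show that if these constrained pieces carry less entropy than the whole set of avoiding geodesics, then a typical avoiding geodesic has \emph{free} times, at which it can be cut and reassembled (Proposition \ref{PropFree}).

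The entropy gap is obtained in two different ways. For small balls it follows from a power law for the Bowen--Margulis measure near the tangent geodesics (Proposition \ref{PropDecay}). The flow may fold this hypersurface badly, but we show that it is regular at a positive proportion of times. For arbitrary radii, a failure of the gap produces many almost tangent geodesics that differ only in a short window of time. A small change of the metric near $x_0$ destroys all such clusters.

We add three comments.
\begin{itemize}
\item[1.] We do not know whether Theorem \ref{ThmAll} holds for every metric when $n\ge2$. Local geometry does not rule out large product families of tangent geodesics. In the ball model of $\mathbb H^4$, all geodesics joining two great circles at infinity that lie in orthogonal planes have the same distance from the centre.
\item[2.] Section \ref{SecAbstract} applies to any H\"older function on a subshift of finite type. We have not verified its hypotheses for cusps or for spiraling around closed geodesics.
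\item[3.] In variable curvature our results concern the visual metric. We make no claim about the round metric on $SM_o$.
\end{itemize}

\section{Proofs}

Section \ref{SecBack} collects standard facts, and Section \ref{SecGeom} proves two geometric statements. Section \ref{SecAbstract} contains the abstract framework. The theorems are proved in Sections \ref{SecSmall} and \ref{SecAll}.

\subsection{Some background and notation}\label{SecBack}
Let $\tilde M$ be the universal cover, $\Gamma$ the deck group, and $\cC\subset\tilde M$ the set of lifts of $x_0$. Let $\phi^t$ be the geodesic flow, and let $-\Lambda^2$ be a lower bound for the curvature. The letter $C$ denotes constants that may change from line to line.

For the following see \cite{HI,Ham,Rob}. A strong unstable leaf $W^u(v)$ consists of the outer normals of a horosphere and inherits its Riemannian metric. The leaves are smooth, with uniform bounds on derivatives of each order. The map $\phi^{-t}$ multiplies lengths in them by factors in $[e^{-\Lambda t},e^{-t}]$. Each leaf also carries the Hamenst\"adt metric $d_H$, which $\phi^t$ multiplies by $e^t$. By cocompactness, the identity map between the two metrics is uniformly continuous in both directions, uniformly over the leaves. The Bowen--Margulis measure $\m$ has conditional measures $\m^u$ on the leaves, and $\m^u(B_H(v,\rho))\asymp\rho^h$.

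We use the coding of Bowen \cite{Bow,BR}. It consists of a mixing subshift of finite type $(\Sigma,\sigma)$ on an alphabet $\cA$, a H\"older function $\tau:\Sigma\to[\tau_-,\tau_+]\subset(0,\infty)$, and a H\"older map $\w\mapsto v_\w\in SM$ with $v_{\sigma\w}=\phi^{\tau(\w)}v_\w$. The induced map from the suspension to $SM$ is onto and finite-to-one.

Choose a lift of each Markov rectangle. Let $\gamma_\w$ be the geodesic of $\tilde M$ that lifts the one through $v_\w$ and starts in the chosen lift, and put $\xi(\w)=\gamma_\w(+\infty)$. For a word $w$ of length $j$, let $[w]$ be its cylinder at the positions $0,\dots,j-1$, and put $\tau(w)=\min_{[w]}\sum_{k<j}\tau\circ\sigma^k$. Then
\begin{equation}\label{EqAdd}
\tau(w)+\tau(w')\le\tau(ww')\le\tau(w)+\tau(w')+C_0 .
\end{equation}
We need three properties of the coding.
\begin{itemize}
\item[(C1)] There is $\theta<1$ such that, if $\w$ and $\w'$ agree on $[-j,j]$, then $v_\w,v_{\w'}$ and $\tau(\w),\tau(\w')$ are $C\theta^j$-close. If they agree on $(-\infty,0]$, then $\gamma_\w(-\infty)=\gamma_{\w'}(-\infty)$. Also $\diam\xi[w]\le Ce^{-\tau(w)}$.
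\item[(C2)] There is an invariant probability $\mu$ on $\Sigma$ with $\mu[w]\asymp e^{-h\tau(w)}$, and $\mu\times dt$ projects to a multiple of $\m$.
\item[(C3)] Among the words that are minimal with $\tau(w)\ge T$, at most $C$ are such that $\xi[w]$ meets a given ball of radius $e^{-T}$.
\end{itemize}
To see (C3), note that the cylinders in question are disjoint and have measure $\asymp e^{-hT}$, while the vectors they code lie in a set of $\m$-measure $O(e^{-hT})$.

Property (C3) has two consequences. First, a ball of radius $e^{-j\tau_+}$ meets $\xi[w]$ for at most $C$ words of length $j$, and the same holds for backward endpoints. Second, we have a \emph{mass distribution principle}: if a measure on $\Sigma$ gives each $[w]$ mass at most $Ce^{-s\tau(w)}$, then $\dim\xi(E)\ge s$ for every $E$ of positive measure.

\subsection{Two geometric statements}\label{SecGeom}

\subsubsection{Almost tangent geodesics are rare}

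\begin{proposition}\label{PropDecay}
Let $q\in\tilde M$ and let $\cK\subset S\tilde M$ be compact. There are $C,\alpha>0$ such that for all $r\ge0$ and $\delta>0$,
\[
\m\{v\in\cK:|d(\gamma_v,q)-r|\le\delta\}\le C\delta^\alpha,
\]
where $\gamma_v$ is the complete geodesic through $v$.
\end{proposition}

The use of derivatives of high order against the lack of conformality is in the spirit of Yomdin \cite{Yom}. The last step follows the treatment of mean porous sets by Koskela and Rohde \cite{KR}.

\begin{proof}
The function $d(\cdot,q)^2$ is smooth with positive definite Hessian, so $F(v)=d(\gamma_v,q)^2$ is smooth on $S\tilde M$. We may assume that $r$ is bounded and $\delta$ is small. It suffices to show that in each strong unstable leaf the set
\[
E=\{v\in\cK:|F(v)-r^2|\le\delta\}
\]
satisfies $\m^u(E)\le C\delta^\alpha$, with uniform constants.

\emph{Step 1: oscillation.} Let $\gamma_v(t_0)$ be the point of $\gamma_v$ closest to $q$. The unstable Jacobi fields along $\gamma_v$ take all values orthogonal to $\gamma_v$ at time $t_0$. Hence the restriction of $F$ to $W^u(v)$ has nonzero differential at $v$ if $F(v)>0$, and positive definite Hessian if $F(v)=0$. By compactness and Taylor's formula, the oscillation of $F$ on the Riemannian ball of small radius $\rho$ about $v\in\cK$ in $W^u(v)$ is at least $\rho^2/C$.

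\emph{Step 2: regular times.} Let $\mathbb B$ be the unit ball of $\mathbb R^n$. Let $\chi_v:\mathbb B\to W^u(v)$ be exponential charts of a fixed small radius, centred at $v$. The maps $g=\chi_v^{-1}\circ\phi^{-1}\circ\chi_{\phi^1v}$ send $\mathbb B$ to itself, satisfy $\|Dg\|\le1/2$, and have uniformly bounded derivatives of each order.

For $v\in E$ and $j\ge0$ put
\[
G_j=(F-r^2)\circ\phi^{-j}\circ\chi_{\phi^jv}.
\]
Then $G_{j+1}$ is the composition of $G_j$ with such a map $g$. Write $\|\cdot\|_k$ for the $C^k$ norm on $\mathbb B$, and fix $k$ with $2^{2-k}\le e^{-3\Lambda}$. The chain rule gives $\|G_{j+1}\|_k\le2^{-k}\|G_j\|_k+C\|G_j\|_{k-1}$. By the interpolation inequality $\|G\|_{k-1}\le\epsilon\|G\|_k+C_\epsilon\|G\|_0$, we obtain
\[
\|G_{j+1}\|_k\le2^{1-k}\|G_j\|_k+C_1\|G_j\|_0 .
\]
Call $j$ \emph{regular} for $v$ if $C_1\|G_j\|_0\ge2^{1-k}\|G_j\|_k$. At a regular step the $C^k$ norm grows by a factor of at most $1+C_1$. At any other step it is multiplied by at most $e^{-3\Lambda}$. On the other hand $\|G_0\|_k\le C$, and Step 1 gives
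\begin{equation}\label{EqLower}
\|G_j\|_k\ge\|G_j\|_0\ge e^{-2\Lambda j}/C .
\end{equation}
Comparing these bounds, at least $aJ-C$ of the times $j<J$ are regular, for a uniform $a>0$ and every $J$.

At a regular time $G_j$ has Lipschitz constant $O(\|G_j\|_0)$. So $|G_j|\ge\|G_j\|_0/2$ on a ball of fixed radius in $\mathbb B$. Take $J=\frac1{2\Lambda}\log\frac1\delta-O(1)$ such that, by \eqref{EqLower}, $\|G_j\|_0>2\delta$ for all $j<J$. Then there are uniform constants $\kappa,C_2>0$ such that, for each regular $j<J$, some point $y$ of the leaf satisfies
\[
d_H(y,v)\le C_2e^{-j},\qquad d_H(y,E)\ge\kappa e^{-j}.
\]

\emph{Step 3: from holes to measure.} For each $j\ge0$ choose a maximal $\kappa e^{-j}$-separated set of points $y$ with $\kappa e^{-j}\le d_H(y,E)\le C_2e^{-j}$. Let $B_i$ run over the balls of radius $\kappa e^{-j}/2$ about these points, for all $j$. Let $B_i^*$ be the concentric balls of radius $(C_2+\kappa)e^{-j}$. The $B_i$ lie in a bounded set. They have bounded overlap, because the distance from a point of $B_i$ to $E$ determines $j$ up to a constant. By Step 2, the function $S=\sum_i\mathbf 1_{B_i^*}$ is at least $aJ-C$ on $E$.

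Let $p\ge2$ and let $p'$ be its conjugate exponent. Since $\m^u$ is doubling, the uncentred maximal operator $\mathcal M$ has norm at most $Cp$ on $L^{p'}$. For $\varphi\ge0$ we get
\[
\int\varphi S\,d\m^u\le C\sum_i\m^u(B_i)\inf_{B_i}\mathcal M\varphi\le C\int_{\bigcup B_i}\mathcal M\varphi\,d\m^u\le Cp\|\varphi\|_{p'} .
\]
Thus $\|S\|_p\le Cp$, and $\m^u(E)\le(Cp/(aJ-C))^p$. Taking for $p$ a small multiple of $J$ gives a bound that is exponentially small in $J$, that is, a power of $\delta$.
\end{proof}

\subsubsection{Prescribing one passage}

\begin{proposition}\label{PropOne}
There is $r_1>0$ such that the following hold.
\begin{itemize}
\item[1.] Some ray from $o$ stays at distance at least $r_1$ from $x_0$.
\item[2.] Let $q\in\cC$ and $0\le\rho\le r_1$. Some complete geodesic of $\tilde M$ has distance exactly $\rho$ from $q$, and distance at least $r_1$ from $\cC\setminus\{q\}$.
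\end{itemize}
\end{proposition}

The nested constructions below are versions of the absolute game \cite{McM,Weil}. The use of topology when $n\ge2$ goes back to \cite{Sch}.

\begin{proof}
Fix $q\in\tilde M$ and use the visual metric at $q$. For $p\in\cC\setminus\{q\}$ and small $\varrho$, let $S_p$ be the shadow from $q$ of the open ball $B(p,\varrho)$. Put $U=\bigcup_pS_p$ and $|p|=e^{-d(q,p)}$. By comparison, $\diam S_p\le C\varrho^{1/\Lambda}|p|$. Moreover, for $0<b'<b/2$,
\begin{equation}\label{EqSparse}
\text{a set of diameter $\le b'$ meets at most $C\log(b/b')$ shadows with $b'\le|p|<b$,}
\end{equation}
since the corresponding points $p$ lie near one geodesic segment of length $\log(b/b')$.

\emph{Claim: given $a\in(0,1)$, if $\varrho$ is small enough, then $U$ contains no path of diameter at least $a$.}

Take $\beta<a$ small, and then $\varrho$ so small that $\diam S_p\le\beta^2|p|$. Given a path of diameter at least $a$, we construct nested subpaths $Z_j$ of diameter $a\beta^j$ such that $Z_{j+1}$ misses all shadows with $|p|\ge a\beta^j$. Suppose $Z_j$ is given. The shadows still to be avoided have $a\beta^j\le|p|<a\beta^{j-1}$. At most $C\log(1/\beta)$ of them meet $Z_j$, and each has diameter at most $\beta\diam Z_j$. The distance from a suitable point of $Z_j$ maps $Z_j$ onto an interval of length $\diam Z_j$. If $\beta$ is small, this interval has a subinterval of relative length $2\beta$ that misses the images of these shadows. A subpath crossing that subinterval contains the required $Z_{j+1}$. The common point of the $Z_j$ is outside $U$, which proves the claim.

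Part 1 follows by taking for $q$ a lift of $o$, since the boundary is a sphere of dimension $n\ge1$.

For part 2, let $D\subset S\tilde M_q$ be a small two-dimensional square if $n\ge2$, and a short arc if $n=1$. Choose a smooth unit field $e(v)\perp v$ on $D$. Let $\gamma_{\rho,v}$ be the geodesic through $\exp_q(\rho e(v))$ whose direction there is the parallel transport of $v$. It has distance exactly $\rho$ from $q$. Let $\xi^\pm_\rho(v)$ be its endpoints. Its two halves stay within $\rho$ of the rays from $q$ to these endpoints. It is therefore enough to find a fixed $\varrho$ such that, for all small $\rho$, some $v\in D$ has both endpoints outside $U$. We can then take $r_1\le\varrho/2$.

Let $n\ge2$. The maps $\xi_\rho^\pm$ depend continuously on $\rho$ and are injective for $\rho=0$. So there is $a>0$ such that, for small $\rho$, they send every path joining opposite sides of $D$ to a path of diameter at least $a$. Choose $\varrho$ by the claim. Then neither of the open sets $(\xi^\pm_\rho)^{-1}(U)$ contains a path joining opposite sides. By the Hex theorem \cite{Gale}, these two sets do not cover $D$.

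Let $n=1$. For small $\rho$ the maps $\xi_\rho^\pm$ are monotone. There is $b\ge1$ such that for all intervals $I'\subset I\subset D$,
\begin{equation}\label{EqQS}
\frac{\diam\xi^\pm_\rho(I')}{\diam\xi^\pm_\rho(I)}\ge\frac1C\Big(\frac{|I'|}{|I|}\Big)^{b},
\qquad
\frac{\diam\xi^\pm_\rho(I')}{\diam\xi^\pm_\rho(I)}\le C\Big(\frac{|I'|}{|I|}\Big)^{1/b}.
\end{equation}
This is the usual bounded distortion estimate, which we recall for the sign $+$. The normal Jacobi field $J(v,t)$ of the family satisfies $J(v,0)=0$ and $|J'(v,0)|\asymp1$. So $1\le J'/J\le C$ for $t\ge1$. Define $t(I)$ by $\int_I|J(v,t(I))|\,dv=1$; then $\diam\xi_\rho^+(I)\asymp e^{-t(I)}$. The geodesics from $I$ converge exponentially as we go back from time $t(I)$, and $J'/J$ solves the Riccati equation. Hence $|J(v,t(I))|\asymp1/|I|$ for all $v\in I$. The bounds on $J'/J$ now give \eqref{EqQS}.

Take $\beta$ small with $1/\beta\in\mathbb N$, and $\varrho$ so small that $\diam S_p\le\beta^{3b+3}|p|$. We construct nested intervals $I_j$ of length $\beta^j|D|$ such that, for both signs, $\xi^\pm_\rho(I_{j+1})$ misses all shadows with $|p|\ge\diam\xi^\pm_\rho(I_j)$. Divide $I_j$ into $1/\beta$ equal parts. By \eqref{EqSparse} and \eqref{EqQS}, at most $C\log(1/\beta)$ shadows remain to be avoided. Each of them is an arc shorter than the image of any part, so it meets at most two of these images. Hence some part can serve as $I_{j+1}$. The common point of the $I_j$ is the required $v$.
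\end{proof}

\subsection{The abstract framework}\label{SecAbstract}
Let $\Phi:\Sigma\to[0,\infty)$ satisfy $|\Phi(\w)-\Phi(\w')|\le\e_j/2$ whenever $\w$ and $\w'$ agree on $[-j,j]$, where $\e_j=C\theta^j$. The main example is
\begin{equation}\label{EqPhi}
\Phi(\w)=\min_{0\le t\le\tau(\w)}d(\gamma_\w(t),\cC).
\end{equation}
We call $\Phi(\sigma^k\w)$ the \emph{value} of $\w$ at position $k$. Let $\Sigma_r$ be the subshift of sequences all of whose values are at least $r$.

For a set $\cW$ of words put $\|\cW\|_s=\sum_{w\in\cW}e^{-s\tau(w)}$. Let $Z_j(r,s)$ be this sum over the words of length $j$ that occur in $\Sigma_r$. By \eqref{EqAdd} it is submultiplicative in $j$. Define $\h(r)$ as the number $s$ for which $Z_j(r,s)=e^{o(j)}$, and put $\h(r)=0$ if $\Sigma_r$ is empty. This is the topological entropy of the suspension over $\Sigma_r$.

The function $\h$ is non-increasing. It is also left-continuous. Indeed, if $s>\h(r)$ then $Z_j(r,s)<1$ for some $j$, and by compactness $Z_j(r',s)=Z_j(r,s)$ for $r'<r$ close to $r$.

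Let $s=\h(r)>0$. By the variational principle, $\Sigma_r$ carries an ergodic probability $\nu_r$ with entropy $s\int\tau\,d\nu_r$. The theorems of Birkhoff and Shannon--McMillan--Breiman give, almost everywhere,
\begin{equation}\label{EqSMB}
\nu_r[\w_{[0,m)}]=\exp\big(-s\tau(\w_{[0,m)})+o(m)\big).
\end{equation}
Consequently, for sets $E_m\subset\Sigma_r$ and along any sequence of $m$ for which $\nu_r(E_m)$ is bounded away from zero,
\begin{equation}\label{EqCount}
\|\{\w_{[0,m)}:\w\in E_m\}\|_s\ge e^{-o(m)} .
\end{equation}

\begin{lemma}\label{LemEntropy}
For the function \eqref{EqPhi}, $\D^+(r)=\h(r)$. This is the topological entropy of the flow on the set of geodesics that miss $B(x_0,r)$.
\end{lemma}

\begin{proof}
Asymptotic rays have the same constant $\dd^+$. So $\D^+\ge\h$ follows from \eqref{EqSMB}, Egorov's theorem and the mass distribution principle.

Conversely, let $s>\h(r)$ and choose $j$ with $Z_j(r,s)<1$. If $\w$ codes a ray with $\dd^+\ge r$, then every limit point of $\sigma^k\w$ as $k\to\infty$ lies in $\Sigma_r$. Hence, after a shift, all words of length $j$ in the future of $\w$ occur in $\Sigma_r$. By (C1), for every $k$ the endpoints of such sequences have a cover whose $s$-sum is at most $CZ_j(r,s)^k$. Countably many $\Gamma$-translates of this set of endpoints cover $\{\dd^+\ge r\}$, so $\D^+(r)\le s$.

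The last assertion holds because the coding is finite-to-one.
\end{proof}

\subsubsection{Free times and safe loops}
Let $\cN_j(r)$ be the set of words $\w_{[-j,j]}$ with $\w\in\Sigma_r$ and $\Phi(\w)\le r+\e_j$. We call them \emph{critical words of order $j$}. For $L\in\mathbb N$ put
\[
\cF_L(r)=\{\w\in\Sigma_r:\Phi(\sigma^k\w)>r+\e_{\max(L,|k|)}\text{ for all }k\in\mathbb Z\}.
\]
The times $k$ with $\sigma^k\w\in\cF_L(r)$ are the \emph{free times} of $\w$. In a sequence of $\Sigma_r$, a time that is not free lies in an interval that carries a critical word of order at least $L$.

Fix a word $\cc$ of length $2L+1$, and write $[\cc]$ for its cylinder at the positions $-L,\dots,L$. A \emph{loop} of length $m\geq1$ is an admissible word $W$, indexed by $[-L,m+L]$, that begins and ends with $\cc$. We put $\tau(W)=\tau(W_{[0,m)})$. Loops are concatenated by overlapping the copies of $\cc$. A loop is \emph{$r$-safe} if every sequence that extends it has values greater than $r$ at the positions $0,\dots,m$. By compactness these values are then at least $r+\eta$, for some $\eta>0$ depending on the loop.

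Free times produce safe loops:
\begin{equation}\label{EqLoop}
\text{if $\w$ and $\sigma^m\w$ lie in $\cF_L(r)\cap[\cc]$, then $\w_{[-L,m+L]}$ is an $r$-safe loop.}
\end{equation}
Indeed, let $0\le k\le m$ and $j=\max(L,\min(k,m-k))$. The value of $\w$ at $k$ exceeds $r+\e_j$, and $[k-j,k+j]\subset[-L,m+L]$.

\begin{proposition}\label{PropFree}
Let $s=\h(r)>0$. Suppose that there are $B\ge1$ and $\alpha>0$ such that for all $j$,
\begin{equation}\label{EqGap}
Z_j(r,s)\le Be^{\alpha j/10},\qquad\|\cN_j(r)\|_s\le Be^{-\alpha j}.
\end{equation}
Then the following hold.
\begin{itemize}
\item[1.] We have $\nu_r(\cF_L(r))>0$ for all $L\ge L_0$, where $L_0$ depends only on $B$ and $\alpha$.
\item[2.] Let $\nu_r(\cF_L(r)\cap[\cc])>0$ and $0<s'<s$. There is a finite set $\cW$ of $r$-safe loops of equal length with $\sum_{W\in\cW}e^{-s'(\tau(W)+C_0)}\ge1$.
\item[3.] The function $\h$ is continuous at $r$.
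\end{itemize}
\end{proposition}

Part 1 is related to the principle of Climenhaga and Thompson \cite{CT} that obstructions of small entropy are harmless. Part 2 is Katok's horseshoe argument \cite{Kat}.

\begin{proof}
Suppose $\nu_r(\cF_L(r))=0$, with $L\ge8$. For some $J$, the position $0$ is covered by a critical word of order in $[L,J]$ with probability greater than $0.95$. So for large $m$, on a set of measure at least $1/2$, critical words of order at least $L$ lying inside $[0,m)$ cover at least $0.9m$ positions. From a finite family of intervals one can select disjoint ones that cover half of the union. We obtain $q\le m/(2L)$ disjoint critical words whose orders add up to at least $m/6$.

Their locations can be chosen in at most $e^{\epsilon(L)m}$ ways, where $\epsilon(L)\to0$ as $L\to\infty$. By \eqref{EqAdd} and \eqref{EqGap}, the words $\w_{[0,m)}$ that arise have total weight at most
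\[
e^{\epsilon(L)m}B^{m/L+1}e^{-\alpha m/6+\alpha m/10}.
\]
If $L$ is large in terms of $B$ and $\alpha$, this decays exponentially, contrary to \eqref{EqCount}. This proves part 1.

Put $A=\cF_L(r)\cap[\cc]$. By ergodicity, $\nu_r(A\cap\sigma^{-m}A)\ge\nu_r(A)^2/2$ for infinitely many $m$. For these $m$, \eqref{EqLoop} and \eqref{EqCount} show that the $r$-safe loops of length $m$ satisfy $\sum e^{-s'\tau(W)}\ge e^{(s-s')\tau_-m-o(m)}$. This proves part 2.

All concatenations of loops from $\cW$ lie in $\Sigma_{r+\eta}$ for some $\eta>0$. By \eqref{EqAdd}, $Z_{km}(r+\eta,s')\ge1$ for all $k$, so $\h(r+\eta)\ge s'$. Thus $\h$ is right-continuous at $r$.
\end{proof}

\subsubsection{Clusters}
Let $K\in\mathbb N$. A \emph{$K$-cluster of order $j$} at level $r$ is a subset of $\cN_j(r)$ whose words agree outside the positions $1,\dots,\lfloor j/K\rfloor$.

\begin{lemma}\label{LemCluster}
Suppose that for some $K$ the $K$-clusters at level $r$ have bounded cardinality. Then $\h$ is continuous at $r$.
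\end{lemma}

\begin{proof}
If $\h(r)=0$, this follows from monotonicity and left-continuity. Otherwise let $s=\h(r)$ and $l=\lfloor j/K\rfloor$. The two parts of a critical word outside the window occur in $\Sigma_r$, and they determine the word up to boundedly many choices. Hence
\[
\|\cN_j(r)\|_s\le C\,Z_{j+1}(r,s)\,Z_{j-l}(r,s)\,e^{-s\tau_-l}=e^{-s\tau_-j/K+o(j)}.
\]
So \eqref{EqGap} holds with $\alpha=s\tau_-/(2K)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmSmall} (Small balls)}\label{SecSmall}
Let $\Phi$ be given by \eqref{EqPhi}. Let $\cP\subset\cC$ be the finite set of lifts within distance $\diam M+1$ of some segment $\gamma_\w[0,\tau(\w)]$. If $\w\in\Sigma_r$ and $\Phi(\w)\le r+\e_j$, then $r\le d(\gamma_\w,p)\le r+\e_j$ for some $p\in\cP$. By (C1),
\begin{equation}\label{EqTangent}
|d(\gamma_{\w'},p)-r|\le C\theta^j\quad\text{for every $\w'$ that agrees with $\w$ on $[-j,j]$.}
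\end{equation}

\subsubsection{Continuity}
By \eqref{EqTangent}, (C2) and Proposition \ref{PropDecay}, there is $\alpha>0$ such that $\|\cN_j(r)\|_h\le Ce^{-2\alpha j}$ for all $r$ and $j$. By (C2) we also have $Z_j(r,h)\le C$. Therefore \eqref{EqGap} holds, with fixed constants $B$ and $\alpha$, whenever
\begin{equation}\label{EqHigh}
h-\h(r)\le\min\{h/2,\ \alpha/(10\tau_+)\}.
\end{equation}
This applies to $r=0$, where $\h(0)=h$. By Proposition \ref{PropFree}, $\h$ is continuous at $0$. Hence \eqref{EqHigh} holds on an interval $[0,r_*]$ with $r_*>0$, and $\h$ is continuous at each point of this interval.

We now fix $L\ge L_0$ with $\e_L\le r_1/2$, where $r_1$ comes from Proposition \ref{PropOne}. Then $\nu_r(\cF_L(r))>0$ for all $r\le r_*$. It is important that $L$ does not depend on $r$.

\subsubsection{Connecting sequences}

\begin{lemma}\label{LemConnect}
There is $r_2>0$ such that for all $\w,\w'\in\Sigma$ there is a word $u$ with the following property. The sequence $z=\w_{(-\infty,L]}\,u\,\w'_{[-L,\infty)}$ lies in $\Sigma$, and its values are at least $r_2$ at all positions from the letter $\w_0$ to the letter $\w_0'$.
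\end{lemma}

\begin{proof}
By compactness of $\Sigma\times\Sigma$, it suffices to find for each pair a word $u$ that makes these values positive. For large $m$ there are at least $\lambda^m/C$ admissible words $u$ of length $m$, where $\lambda>1$ is the Perron eigenvalue of $\Sigma$.

Suppose that $z$ has value $0$ at position $k$. Then $\gamma_{\sigma^kz}$ passes through a point of $\cP$, so it is determined by this point and its backward endpoint. By (C1) and (C3), $z$ is then determined up to boundedly many choices by its letters up to position $k$. In the same way it is determined, up to boundedly many choices, by its letters from position $k$ on. Use the first statement when $k$ is in the first half of the range and the second otherwise. It follows that only $O(\lambda^{m/2})$ words $u$ produce a zero value.
\end{proof}

We call $u$ a \emph{connector}, and we set $r_0=\min\{r_*,r_1/2,r_2/4\}$.

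\begin{lemma}\label{LemSpecial}
Let $0\le r<r'\le r_0$. Suppose that $\sigma^k\w\in\cF_L(r)\cap[\cc]$ for $k=0$ and for arbitrarily large positive and negative $k$. Then there is an $r$-safe loop $S$ such that every sequence extending $S$ has a value less than $r'$ at one of the positions $0,\dots,m$, where $m$ is the length of $S$.
\end{lemma}

\begin{proof}
Choose $\rho\in(r,r')$, and let $\zeta$ code the geodesic from part 2 of Proposition \ref{PropOne}. Its smallest value is $\rho$, and all but finitely many of its values are at least $r_1$. For large $b$ consider
\[
z=\w_{(-\infty,L]}\;u\;\zeta_{[-b-L,b+L]}\;u'\;\w_{[-L,\infty)},
\]
where $u$ and $u'$ are connectors for the pairs $(\w,\sigma^{-b}\zeta)$ and $(\sigma^b\zeta,\w)$. We check that all values of $z$ exceed $r$.

Up to the first copy of $\w_0$, and from the second copy on, this holds because $\w\in\cF_L(r)$. From the first copy of $\w_0$ to $\zeta_{-b}$, and from $\zeta_b$ to the second copy, the values are at least $r_2-\e_{2b}$. At the letter $\zeta_k$ with $|k|\le b$, the value differs from that of $\zeta$ by at most $\e_{b+L-|k|}/2$. It is therefore at least $3r_1/4$, except at a fixed finite set of $k$, where it converges to the value of $\zeta$ as $b\to\infty$. So for large $b$ all values of $z$ exceed $r$, and one of them is less than $r'$.

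Now cut $z$ at a far negative and a far positive time at which the corresponding copy of $\w$ visits $\cF_L(r)\cap[\cc]$. This gives a loop $S$. On the two outer pieces it is safe by \eqref{EqLoop}. The finitely many strict inequalities in the middle hold for all extensions of $S$, provided that the cuts are far enough away.
\end{proof}

\subsubsection{Strict monotonicity}
Let $0\le r<r'\le r_0$ and $s=\h(r')$. Choose $\cc$ such that $A=\cF_L(r')\cap[\cc]$ has positive $\nu_{r'}$-measure $2\kappa$. We have $\cF_L(r')\subset\cF_L(r)$, so Poincar\'e recurrence and Lemma \ref{LemSpecial} provide a loop $S$. Let $m_0$ be its length.

For infinitely many $m$, the set of $\w\in A\cap\sigma^{-m}A$ that visit $A$ at least $\kappa m$ times in $(0,m)$ has measure bounded away from zero. By \eqref{EqCount}, the loops $\w_{[-L,m+L]}$ obtained from this set have total weight at least $e^{-o(m)}$. Choose one such $\w$ for each of these loops. Given a small $\epsilon>0$, insert $S$ at $j=\lfloor\epsilon m\rfloor$ of the visits, in all possible ways.

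By \eqref{EqLoop}, each result is a concatenation of $r'$-safe loops and $j$ copies of $S$. It therefore occurs in $\Sigma_r$. The insertions increase $\tau$ by at most $Cj$. In the periodic sequence generated by the result, values less than $r'$ occur in every copy of $S$ and nowhere else. So we can locate the copies one after another, each up to $m_0$ choices, and each result arises in at most $m_0^j$ ways. Hence
\[
Z_{m+jm_0}(r,s)\ge e^{-o(m)}\binom{\lceil\kappa m\rceil}{j}C^{-j}\ge e^{-o(m)}\Big(\frac{\kappa}{C\epsilon}\Big)^{j},
\]
where $C$ does not depend on $\epsilon$ or $m$. For small $\epsilon$ the right side grows exponentially in $m$. Thus $\h(r)>s$. Together with Lemma \ref{LemEntropy}, this proves part 1 of the theorem.

\subsubsection{The level sets}
Let $0<r<r_0$ and $0<s'<\h(r)$. Choose $\cc$ and $\cW$ as in Proposition \ref{PropFree}, and choose $\w\in A=\cF_L(r)\cap[\cc]$ that returns to $A$ infinitely often in both directions of time. Choose numbers $r'_i\le r_0$ decreasing strictly to $r$. Lemma \ref{LemSpecial} gives $r$-safe loops $S_i$ that force a value less than $r'_i$.

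Let $\zeta$ code the geodesic extending the ray from part 1 of Proposition \ref{PropOne}, so that $\tilde o=\gamma_\zeta(t_*)$ is a lift of $o$ and $0\le t_*<\tau(\zeta)$. Fix a return time $b'$ of $\w$ to $A$ with $\e_{b'}<r_2/2$. For large $b$, consider the sequences $z$ that begin with
\[
\zeta_{(-\infty,b+L]}\;u\;\w_{[-L,b'+L]},
\]
where $u$ is a connector for $(\sigma^b\zeta,\w)$, and that continue with loops. The loops are arbitrary elements of $\cW$, except that $S_i$ is used as the $k_i$-th loop. The sequence $k_1<k_2<\cdots$ will be chosen to grow rapidly.

The estimates in the proof of Lemma \ref{LemSpecial} show the following. There are $\eta,\eta_i>0$, independent of $b$ and of the $k_i$, such that for $t\ge t_*$ the point $\gamma_z(t)$ has distance at least $r+\eta_i$ from $\cC$ during $S_i$, and at least $r+\eta$ at all other times. The point $\gamma_z(t_*)$ is $C\theta^b$-close to $\tilde o$. So the ray from $\tilde o$ to $\xi(z)$ is, at time $t$, within $C\theta^be^{-t}$ of $\gamma_z(t_*+t+O(\theta^b))$ for a suitable choice of the bounded time shift.

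Choose $b$ large, and then the $k_i$ so large that this error is less than $\eta$ at all times and less than $\eta_i$ during $S_i$. The ray then satisfies $\dd\ge r$. The loops $S_i$ give $\dd^+\le r$. Hence $\dd=\dd^+=r$.

Finally, choose the loops from $\cW$ independently, with probabilities proportional to $e^{-s'\tau(W)}$. These probabilities are at most $e^{-s'(\tau(W)+C_0)}$. If the $k_i$ grow fast enough, the loops $S_i$ occupy a vanishing proportion of the positions. Then each cylinder $[w]$ has mass at most $e^{-s'\tau(w)+o(|w|)}$. By the mass distribution principle, the rays we have constructed form a set of dimension at least $s'$. Letting $s'\to\h(r)$ gives the lower bound in part 2. The upper bound is immediate from the definition of $\D^+$. \qed

\subsection{Proof of Theorem \ref{ThmAll} (All radii)}\label{SecAll}
Continuity at $0$ is part of Theorem \ref{ThmSmall}, so we only consider $r>0$.

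We attach geodesics to a cluster as follows. Extend its words to sequences in $\Sigma$ by a fixed rule that depends only on their first and last letters. These sequences agree on $(-\infty,0]$, so their geodesics have a common backward endpoint. Put $l=\lfloor j/K\rfloor$. By (C3),
\begin{equation}\label{EqSep}
\text{a ball of radius $e^{-(l+1)\tau_+}$ contains at most $C$ of their forward endpoints.}
\end{equation}

\subsubsection{Surfaces}
Let $n=1$ and $p\in\cP$. Exactly two geodesics with a given backward endpoint have distance $r$ from $p$. Along a strong unstable leaf the function $d(\gamma_v,p)$ has nonzero derivative wherever it is positive, by Step 1 of the proof of Proposition \ref{PropDecay}. By \eqref{EqTangent}, each geodesic of a cluster of order $j$ is therefore $C\theta^j$-close to one of at most $2|\cP|$ geodesics. The endpoint map is H\"older. So for large $K$, \eqref{EqSep} bounds the size of all $K$-clusters, and Lemma \ref{LemCluster} proves part 1.

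\subsubsection{Reduction to a density statement}
Write $\D_g^+$ for the function of a metric $g\in\mathcal G$, extended to be constant on $(-\infty,0]$. Let $\mathcal U_\epsilon$ be the set of $g$ for which all jumps of $\D^+_g$ are less than $\epsilon$. It suffices to show that every $\mathcal U_\epsilon$ is open and dense.

If $g'$ is close to $g$, the identity map of $\tilde M$ is almost isometric in the bi-Lipschitz sense. Then rays with the same endpoint for the two metrics are eventually uniformly close, and the visual metrics are H\"older equivalent with exponents close to $1$. So for each $\eta>0$ and all $g'$ near $g$,
\begin{equation}\label{EqStable}
(1+\eta)^{-1}\D_g^+(r+\eta)\le\D^+_{g'}(r)\le(1+\eta)\D_g^+(r-\eta)\qquad\text{for all }r.
\end{equation}
If $g\in\mathcal U_\epsilon$, monotonicity and compactness give $\sup_r\big(\D^+_g(r-2\eta)-\D_g^+(r+2\eta)\big)<\epsilon$ for small $\eta$. Hence $\mathcal U_\epsilon$ is open.

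For density, fix $g$ and $\epsilon$. By Theorem \ref{ThmSmall} there is $\rho>0$, with $3\rho$ less than the injectivity radius, such that $\D_g^+(3\rho)>h-\epsilon/2$. By \eqref{EqStable}, for all $g'$ near $g$ the jumps of $\D_{g'}^+$ at radii $r<2\rho$ are less than $\epsilon$. We shall perturb $g$ inside $B(x_0,\rho)$ so as to remove all jumps at radii $r\ge2\rho$. From now on $d$, $\exp$ and the coding refer to $g$.

\subsubsection{Changing the shape of the spheres}
Choose $N\ge2$ with
\begin{equation}\label{EqN}
|\cA|^2\theta^{N-1}<1 .
\end{equation}
Let $\mathcal V$ be the finite-dimensional space of restrictions to $SM_{x_0}$ of polynomials of degree less than $N$. Polynomial perturbations of this kind are familiar from \cite{SYC}. We identify the unit spheres at all $p\in\cC$ with $SM_{x_0}$. For small $\psi\in\mathcal V$ and $d(y,p)\ge\rho$, put
\[
f_{\psi,p}(y)=\min_{u\in SM_{x_0}}\big(\rho+\psi(u)+d(y,\exp_p\rho u)\big).
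\]
This is the outgoing solution of $|\nabla f|=1$ with boundary values $\rho+\psi$ on the sphere of radius $\rho$. By the method of characteristics, on any fixed shell $\rho/2\le d(y,p)\le R$ it extends to a solution that is smooth in $(y,\psi)$ and equals $d(y,p)$ for $\psi=0$. The minimizing vector $u(y)$ and the number $f_{\psi,p}(y)$ are smooth coordinates for $y$, uniformly in small $\psi$.

Define a function $f_\psi$ on $M$ as follows. Outside $B(x_0,\rho)$ it is $\min_pf_{\psi,p}$. Inside, use a fixed cutoff to interpolate between $d(\cdot,x_0)$, on $B(x_0,\rho/2)$, and $f_{\psi,p}$, near the boundary. Put $g_\psi=|\nabla f_\psi|^2g$ in the ball and $g_\psi=g$ outside. This is a smooth metric, and $g_\psi\to g$ in $C^\infty$ as $\psi\to0$.

The function $f_\psi$ is $1$-Lipschitz for $g_\psi$. From every point there is a path to $x_0$ along which it decreases at unit speed: follow a minimizing characteristic, and then a gradient line. So $f_\psi$ is the $g_\psi$-distance from $x_0$.

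If $r\ge2\rho$, the geodesics that stay in $\{f_\psi\ge r\}$ avoid the perturbed ball, so they are the same for $g$ and $g_\psi$. By Lemma \ref{LemEntropy}, $\D^+_{g_\psi}(r)$ is therefore the function $\h(r)$ of Section \ref{SecAbstract} for the fixed coding of $g$ and for
\[
\Phi_\psi(\w)=\min_{0\le t\le\tau(\w)}f_\psi(\gamma_\w(t)).
\]
The numbers $\e_j$ can be chosen independently of $\psi$.

For $p\in\cP$ and a geodesic $\gamma$ with $3\rho/2\le d(\gamma,p)\le\diam M+1$, put $F_\psi(\gamma)=\min_\gamma f_{\psi,p}$. For small $\psi$ this minimum is attained at a single nondegenerate point $y_\psi(\gamma)$, as it is for $\psi=0$. So $F_\psi(\gamma)$ is smooth in $(\gamma,\psi)$, with uniform bounds. Differentiating the minimum gives
\begin{equation}\label{EqDer}
\frac{d}{dt}\Big|_{t=0}F_{\psi+t\varphi}(\gamma)=\varphi\big(u(y_\psi(\gamma))\big)\qquad(\varphi\in\mathcal V).
\end{equation}

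\subsubsection{Destroying the clusters}
Suppose that for some small $\psi$ and some $r\ge2\rho$ there is a $K$-cluster of large order $j$ with more than $N'$ words. As in \eqref{EqTangent}, each of its geodesics satisfies $|F_\psi(\gamma)-r|\le C\theta^j$ for some $p\in\cP$. If $N'$ is a sufficiently large multiple of $N$, the pigeonhole principle and \eqref{EqSep} give one $p$ and geodesics $\gamma_1,\dots,\gamma_N$ of the cluster whose forward endpoints are $e^{-(l+1)\tau_+}$-separated and which satisfy
\begin{equation}\label{EqBad}
|F_\psi(\gamma_i)-F_\psi(\gamma_1)|\le C\theta^j\qquad(2\le i\le N).
\end{equation}
The radius $r$ no longer appears. The number of possible configurations $(p;\gamma_1,\dots,\gamma_N)$ of order $j$ is at most $C|\cA|^{2j+Nl}$. Fix one of them. We estimate the Lebesgue measure of the set of $\psi$, in a small ball of $\mathcal V$, that satisfy \eqref{EqBad}.

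The $\gamma_i$ have a common backward endpoint. The forward endpoint of such a geodesic is a H\"older function of any of its points in a given compact set. So the points $y_i=y_\psi(\gamma_i)$ are $e^{-C_3l}$-separated, where $C_3$ does not depend on $K$. Take $K$ so large that $\theta^j$ is much smaller than $e^{-C_3l}$. Recall that $u(y_i)$ and $F_\psi(\gamma_i)$ are the coordinates of $y_i$. Hence, when \eqref{EqBad} holds, the vectors $u(y_i)$ are $e^{-C_3l}/C$-separated.

Consider the map
\[
\Psi:\psi\mapsto\big(F_\psi(\gamma_i)-F_\psi(\gamma_1)\big)_{2\le i\le N}\in\mathbb R^{N-1}.
\]
By \eqref{EqDer} and Lagrange interpolation, at each solution of \eqref{EqBad} the derivative of $\Psi$ has a right inverse of norm at most $1/\varsigma$, where $\varsigma=e^{-C_3Nl}/C$. The second derivatives of $\Psi$ are uniformly bounded.

Divide the parameter ball into cubes whose side is a small multiple of $\varsigma$. In a cube that contains a solution, $\Psi$ expands distances by a factor of at least $\varsigma/2$ along all translates of a fixed $(N-1)$-dimensional subspace. By Fubini's theorem, the solutions have relative measure at most $C(\theta^j/\varsigma^2)^{N-1}$ in that cube.

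Summing over the cubes and the configurations, the set of $\psi$ that admit a $K$-cluster of order $j$ with more than $N'$ words, at any level $r\ge2\rho$, has outer measure at most
\[
C\,|\cA|^{2j+Nl}\big(\theta^je^{2C_3Nl}\big)^{N-1}.
\]
Since $l\le j/K$, \eqref{EqN} shows that this is summable in $j$ when $K$ is large. By the Borel--Cantelli lemma, for almost every small $\psi$ the $K$-clusters at all levels $r\ge2\rho$ have bounded size. By Lemma \ref{LemCluster}, $\D^+_{g_\psi}$ then has no jump at any $r\ge2\rho$. So $g_\psi\in\mathcal U_\epsilon$ for arbitrarily small $\psi$, and $\mathcal U_\epsilon$ is dense. The residual set $\bigcap_k\mathcal U_{1/k}$ satisfies part 2. \qed

\end{document}
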